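\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Lext}{\Lambda_{\mathrm{ext}}}
\newcommand{\Lloc}{\Lambda_{\mathrm{loc}}}
\newcommand{\ud}{{\: \rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
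\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Christoffel--Darboux kernel beyond the mobility edge]
{Christoffel--Darboux kernel and Poisson statistics of zeros beyond the mobility edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a class of slowly oscillating Jacobi parameters, such as $a_n=1$ and $b_n=\cos(\log^2 n)$, we determine the local behavior of the Christoffel--Darboux kernel and of the zeros of the orthogonal polynomials on both sides of the mobility edge. On one side the limit is the sine kernel and the zeros are equally spaced. On the other side the zeros have Poisson correlations of every order and exponential gaps, and the normalized kernel tends to a random sign with mean $e^{-2|u-v|}$. The parameters are deterministic, may be unbounded, and are subject to no genericity condition.
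\end{abstract}

\maketitle

\section{Introduction}
Consider a probability measure $\mu$ on $\RR$ whose support is infinite and whose moments are all finite. Its orthonormal polynomials are generated from $p_{-1}=0$ and $p_0=1$ by
\begin{equation}\label{eq:rec}
	x p_n(x)=a_n p_{n+1}(x)+b_n p_n(x)+a_{n-1}p_{n-1}(x),
\end{equation}
with Jacobi parameters $a_n>0$ and $b_n\in\RR$. We write
\[
	K_n(x,y)=\sum_{j=0}^n p_j(x)p_j(y)
\]
for the Christoffel--Darboux kernel. By $\calZ_n$ we denote the set of zeros of $p_{n+1}$, which is the spectrum of the truncated Jacobi matrix. A basic problem is to read off from the parameters what $K_n$ and $\calZ_n$ look like at the scale of the mean spacing of the zeros.

On the absolutely continuous spectrum the answer is the sine kernel, together with equal (\emph{clock}) spacing, see \cite{Lubinsky, ALS}. \'Swiderski and Trojan \cite{ST} derived the sine kernel, with an explicit scale, from \eqref{eq:rec} for several classes of unbounded parameters. Their parameters oscillate slowly in the sense of Stolz \cite{Stolz}, and their transfer matrices converge to a limit with negative discriminant. Later Eichinger, Luki\'c and Simanek \cite{ELS} obtained the sine kernel almost everywhere on the absolutely continuous part of any determinate measure, and Eichinger, Luki\'c and Woracek \cite{ELW} characterized the points where it occurs.

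Where the eigenvectors are localized one often expects Poisson statistics instead. This is a theorem for many \emph{random} parameters, see Molchanov \cite{Molchanov}, Minami \cite{Minami}, Killip and Stoiciu \cite{KS} and, for Bernoulli potentials, Han \cite{Han}. For random polymers, Hislop and Nakano \cite{HN} found clock behavior at isolated critical energies and Poisson behavior elsewhere. All these proofs start from the independence of distant parameters.

Slowly oscillating parameters without a limit give the standard deterministic example in which both regimes occupy whole intervals, separated by a \emph{mobility edge}, see \cite{DHX, Stolz, SZ}. Their spectral type has long been studied, but to our knowledge the local statistics beyond the edge have not been determined. In this article we do so for the following class. Hardy fields are recalled in Section~\ref{sec:def}; any function built from $y$ and constants by arithmetic operations, $\exp$ and $\log$ belongs to one.

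\begin{definition}\label{def:class}
Jacobi parameters are \emph{slowly modulated} if for all large $n$,
\[
	a_n=n^\gamma\alpha(\phi(n)),\qquad b_n=n^\gamma\beta(\phi(n)),
\]
where $0\le\gamma<1$, the functions $\alpha>0$ and $\beta$ are $1$-periodic and of class $C^2$, and $\phi$ belongs to a Hardy field and satisfies
\begin{equation}\label{eq:growth}
	\lim_{y\to\infty}\frac{\phi(y)}{\log y}=\infty,\qquad \lim_{y\to\infty}\frac{\log\phi(y)}{\log y}=0.
\end{equation}
\end{definition}

Put $\bar x=x$ if $\gamma=0$, and $\bar x=0$ if $\gamma>0$. The function
\[
	D_x(t)=4\alpha(t)^2-(\bar x-\beta(t))^2
\]
is $-\alpha(t)^2$ times the discriminant of the transfer matrix frozen at the phase $t$. We define the open sets
\begin{align*}
	\Lext&=\{x\in\RR : D_x(t)>0\text{ for all }t\},\\
	\Lloc&=\{x\in\RR : D_x\text{ has a zero, and all its zeros are simple}\}.
\end{align*}
If $\gamma=0$, they cover the essential spectrum $[\min(\beta-2\alpha),\max(\beta+2\alpha)]$ apart from the critical values of $\beta\pm2\alpha$, which form a closed null set. For $x\in\Lext\cup\Lloc$ and $u\in\RR$ we set
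\[
	\upsilon(x)=\frac1\pi\int_{\{t\in[0,1]\,:\,D_x(t)>0\}}\frac{{\rm d}t}{\sqrt{D_x(t)}},\qquad
	\rho_n=\frac{n^{1-\gamma}}{1-\gamma},\qquad
	x^{(u)}=x+\frac{u}{\upsilon(x)\rho_n}.
\]
For $y\in\calZ_n$, let $y^+$ be the next point of $\calZ_n$ to the right.

Since the parameters are fixed, the statistics are taken over the point of observation. We call intervals $I_n$ \emph{windows} if they lie in one compact subset of $\Lloc$ and $\rho_n|I_n|\ge n^\delta$ for some $\delta>0$ and all large $n$. So a window may be a fixed interval, or it may shrink to any prescribed point of $\Lloc$.

\begin{main}\label{thm:A}
Suppose that the Jacobi parameters are slowly modulated, and let $x$ be uniformly distributed on a window $I_n$. Then the point process
\[
	\Xi_n=\sum_{y\in\calZ_n}\delta_{\upsilon(x)\rho_n(y-x)}
\]
converges in distribution to the Poisson process $\Pi$ of intensity one. All correlations converge as well: for $m\ge1$ and $f_1,\ldots,f_m\in C_c(\RR)$,
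\[
	\lim_{n\to\infty}\frac1{|I_n|}\int_{I_n}\sum_{\substack{y_1,\ldots,y_m\in\calZ_n\\ \text{distinct}}}\ \prod_{i=1}^m f_i\big(\upsilon(x)\rho_n(y_i-x)\big)\ud x=\prod_{i=1}^m\int_\RR f_i.
\]
Moreover, for each $s>0$,
\begin{equation}\label{eq:gaps}
	\lim_{n\to\infty}\frac{\#\{y\in\calZ_n\cap I_n:\upsilon(y)\rho_n(y^+-y)>s\}}{\#(\calZ_n\cap I_n)}=e^{-s}.
\end{equation}
\end{main}

The next theorem identifies what replaces the sine kernel on $\Lloc$.

\begin{main}\label{thm:B}
Under the hypotheses of Theorem~\ref{thm:A}, the normalized kernel
\[
	\widehat K_n(u,v)=\frac{K_n(x^{(u)},x^{(v)})}{\sqrt{K_n(x^{(u)},x^{(u)})K_n(x^{(v)},x^{(v)})}},\qquad u\le v,
\]
converges to $(-1)^{\Pi([u,v])}$ in the sense of finite-dimensional distributions. In particular,
\[
	\lim_{n\to\infty}\frac1{|I_n|}\int_{I_n}\widehat K_n(u,v)\ud x=e^{-2|u-v|}.
\]
\end{main}

For comparison we also treat $\Lext$. The following statement is close to known results. For constant $\alpha$ and $\beta$ the kernel asymptotics is a case of \cite{ST}, and we follow the method of that paper.

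\begin{main}\label{thm:C}
Suppose that the Jacobi parameters are slowly modulated. Then $\mu$ is absolutely continuous on $\Lext$ with a continuous positive density, and
\[
	\lim_{n\to\infty}\frac1{\rho_n}K_n(x^{(u)},x^{(v)})=\frac{\upsilon(x)}{\mu'(x)}\sinc\big(\pi(u-v)\big)
\]
locally uniformly in $x\in\Lext$ and $u,v\in\RR$. Moreover, $\upsilon(y)\rho_n(y^+-y)\to1$ uniformly for $y\in\calZ_n$ in compact subsets of $\Lext$.
\end{main}

\begin{example}
Let $a_n=1$ and $b_n=\lambda\cos(\log^2(n+1))$ with $0<\lambda<2$. By \cite{Stolz}, the mobility edges are at $\pm(2-\lambda)$. We have
\[
	\Lext=\{|x|<2-\lambda\},\qquad \Lloc=\{2-\lambda<|x|<2+\lambda\}.
\]
Hence, for \emph{every} such $\lambda$, the statistics change from clock to Poisson exactly at the mobility edge.

For an unbounded example, take $a_n=\sqrt n$ and $b_n=\lambda\sqrt n\cos(\log^2n)$ for $n\ge1$. Then $\Lext=\RR$ if $|\lambda|<2$, and $\Lloc=\RR$ if $|\lambda|>2$.
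\end{example}

We are not aware of an earlier proof of Poisson statistics for a Jacobi matrix given by an elementary formula. Theorem~\ref{thm:A} is a statement of the type conjectured by Berry and Tabor \cite{BT} for integrable systems. In that context the full Poisson law was obtained by Sinai \cite{Sinai} and Major \cite{Major} for lattice point problems with a random boundary, while results for explicit tori, such as \cite{EMM, KMW}, concern the pair correlation. The closest deterministic result is due to Lutsko and Technau \cite{LT}, who proved that $(\log n)^A$ modulo one has Poisson correlations of all orders if $A>1$.

The first condition in \eqref{eq:growth} cannot be dropped, see Remark~\ref{rem:log}. The second is a limitation of our method: we prove nothing for the phases $\phi(y)=y^c$.

The proof of Theorem~\ref{thm:A} has an analytic and an arithmetic part. For $x\in\Lloc$ the matrix nearly decouples into \emph{wells}, which are the stretches on which $D_x(\phi(j))>0$. An asymptotic formula for the Christoffel function of a well, valid across its turning points, shows that the well contributes an almost exact arithmetic progression to $\calZ_n$. That a superposition of many sparse progressions should look Poisson is a classical heuristic. The difficulty is that all of them are driven by the single variable $x$, so every integer relation between their frequencies creates a correlation. We show that such relations are rare by the determinant method of Bombieri and Pila \cite{BP}, combined with Jarn\'ik's bound \cite{Jarnik} for lattice points on convex curves. The offsets of the progressions never have to be computed.

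Section~\ref{sec:def} collects classical facts, and Section~\ref{sec:class} the properties of the phase $\phi$. In Section~\ref{sec:christoffel} we study Christoffel functions and prove Theorem~\ref{thm:C}. Section~\ref{sec:aux} contains the arithmetic part. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:CD}.

\subsection*{Notation}
Both $X\lesssim Y$ and $X=O(Y)$ mean that $|X|\le CY$ for a constant $C$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. Constants may depend on $\alpha,\beta,\gamma,\phi$ and on other fixed data, but not on $n$. We put $\sinc x=x^{-1}\sin x$.

\section{Definitions}\label{sec:def}
For a finite interval $B$ of non-negative integers, $J_B$ denotes the symmetric tridiagonal matrix with diagonal entries $b_j$, $j\in B$, and with $a_j$ in the position $(j,j+1)$. The spectrum of $J_{[0,n]}$ is $\calZ_n$. For $y\in\calZ_n$, let $\omega_y$ be the square of the last coordinate of the corresponding unit eigenvector, so that $\sum_y\omega_y=1$. By \eqref{eq:rec}, the matrix $J_{[0,n]}-x$ maps $(p_0(x),\ldots,p_n(x))$ to $(0,\ldots,0,-a_np_{n+1}(x))$. Hence for $x,x'\notin\calZ_n$,
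\begin{equation}\label{eq:spectral}
	K_n(x,x')=a_n^2\,p_{n+1}(x)p_{n+1}(x')\sum_{y\in\calZ_n}\frac{\omega_y}{(y-x)(y-x')}.
\end{equation}
We use three more standard facts.
\begin{enumerate}
\item[(Z1)] Cutting $B$ into two intervals is a perturbation of rank two. It changes the number of eigenvalues in any interval by at most $2$.
\item[(Z2)] If $B$ is a proper initial segment of $B'$, then between any two eigenvalues of $J_B$ lies an eigenvalue of $J_{B'}$, see \cite[Theorem 3.3.3]{Szego}.
\item[(Z3)] If $\sum 1/a_n=\infty$, which holds for our class, then $\mu$ is determined by its moments. Consequently, the Gauss quadratures $\sum_{y\in\calZ_n}K_n(y,y)^{-1}\delta_y$ converge weakly to $\mu$.
\end{enumerate}

A \emph{Hardy field} is a field of germs at $+\infty$ of differentiable real functions which is closed under differentiation, see \cite{Rosenlicht}. Each of its elements has eventually constant sign and a limit in $[-\infty,\infty]$. Therefore l'H\^opital's rule can be applied in both directions. Every Hardy field $H$ can be enlarged so that it contains the constants and the identity, and is closed under $\exp$ and under logarithms of positive elements. If $\phi\in H$ tends to $+\infty$, then $H\circ\phi^{-1}$ is again a Hardy field.

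\section{The class of sequences}\label{sec:class}
From now on $\alpha,\beta,\gamma$ and $\phi$ are as in Definition~\ref{def:class}. For large arguments we define
\[
	\psi=\phi^{-1},\qquad \chi=\psi^{-\gamma}\psi',\qquad g=\log\chi,\qquad \calN=1/g'.
\]
These functions lie in one Hardy field. Up to constants, $\calN(\phi(n))$ is the number of periods completed by the parameters between $n$ and $2n$.

\begin{lemma}\label{lem:phase}
The following statements hold as $t,y\to\infty$.
\begin{enumerate}[(a)]
\item $\calN(t)\to\infty$, $\calN(t)=o(t)$, and $g^{(j+1)}(t)=O\big(t^{-j}/\calN(t)\big)$ for each $j\ge0$.
\item $-g''(t)\ge t^{-2}$.
\item Either $\calN(t)\le t^{9/10}$, or else $\calN(t)\ge t^{9/10}$ and $-\calN''(t)\gtrsim t^{-11/10}$.
\item $y\phi'(y)\sim(1-\gamma)\calN(\phi(y))$, and the logarithmic derivative of $y\phi'(y)$ is $o(1/y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f>0$ lie in a Hardy field and $\log f=O(\log t)$. Then $tf'/f$ has a finite limit. Any element $h$ with a finite limit satisfies $th'\to0$. By induction, $f^{(j)}=O(t^{-j}f)$ for each $j$.

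Put $U=\log\psi$. By \eqref{eq:growth}, $U/t\to0$ and $U/\log t\to\infty$, so $U'\to0$ and $tU'\to\infty$. Since $g=(1-\gamma)U+\log U'$, the first paragraph with $f=U'$ gives
\[
	g'=(1-\gamma)U'+O(1/t)\sim(1-\gamma)U'.
\]
Taking next $f=g'$, we get (a). Because $g'\to0$ and $tg'\to\infty$, l'H\^opital's rule gives (b). If $\calN\ge t^{9/10}$, the same rule gives $\calN'\gtrsim t^{-1/10}$ and $\calN'\to0$, and one more application gives (c). Finally, $y\phi'(y)=1/U'(\phi(y))$, and the logarithmic derivative of this function is $O(\phi'/\phi)=o(1/y)$.
\end{proof}

In particular, $y\phi'(y)\to\infty$, $\phi'(y)=y^{-1+o(1)}$ and $\phi''(y)=O(\phi'(y)/y)$. Hence $a(y)=y^\gamma\alpha(\phi(y))$ and $b(y)=y^\gamma\beta(\phi(y))$ satisfy
\begin{equation}\label{eq:slow}
	|a^{(i)}(y)|+|b^{(i)}(y)|\lesssim y^\gamma\phi'(y)^i,\qquad i=0,1,2.
\end{equation}
Moreover, $\psi$, $\psi'$ and $\chi$ vary by a factor $1+o(1)$ on intervals of bounded length, and
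\begin{equation}\label{eq:chi}
	\chi=\frac{(\psi^{1-\gamma})'}{1-\gamma}\asymp\frac{\psi^{1-\gamma}}{\calN}.
\end{equation}

\section{Christoffel functions}\label{sec:christoffel}
\subsection{Asymptotics of solutions}
We need a version of the discrete Liouville--Green approximation, compare \cite{GS}. Fix $x\in\RR$ and a non-zero real solution of $xu_j=a_ju_{j+1}+b_ju_j+a_{j-1}u_{j-1}$. With
\[
	z_j=\sqrt{a_j}\,u_j,\qquad q_j=\frac{x-b_j}{2a_j}\sqrt{\frac{a_{j+1}}{a_j}},\qquad r_j=\frac{\sqrt{a_{j+1}a_{j-1}}}{a_j},
\]
the equation becomes
\begin{equation}\label{eq:z}
	z_{j+1}+r_jz_{j-1}=2q_jz_j.
\end{equation}
On an interval of indices on which $|q_j|<1$ we put $\theta_j=\arccos q_j$, $s_j=\sin\theta_j$, and
\[
	\ff_j=s_j^{-1/2}\exp\Big(i\sum_{l\le j}\theta_l-\frac i2\theta_j\Big),\qquad W_j=z_{j+1}\overline{\ff_j}-z_j\overline{\ff_{j+1}},
\]
where the sum starts at the left end of that interval.

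\begin{lemma}\label{lem:wkb}
Suppose that for some $\eps_j\le1/10$,
\begin{equation}\label{eq:wkbhyp}
	|q_{j\pm1}-q_j|\le\eps_js_j^2,\qquad |q_{j+1}-2q_j+q_{j-1}|\le\eps_j^2s_j^2,\qquad |r_j-1|\le\eps_j^2.
\end{equation}
Then there is a positive number $\kappa_j=1+O(\eps_j)$ such that
\[
	\kappa_jz_j=\Im(W_j\ff_j),\qquad \kappa_jz_{j+1}=\Im(W_j\ff_{j+1}).
\]
In particular, $W_j\ne0$. Moreover, $W_j=W_{j-1}\big(1+O(\eps_j^2/s_j)\big)$. The constants are absolute.
\end{lemma}
\begin{proof}
Let $\delta_j=(q_j-q_{j+1})/s_j$, so that $\delta_j=O(\eps_js_j)$. By Taylor's formula,
\[
	\theta_{j\pm1}-\theta_j=\pm\delta_j+O(\eps_j^2s_j),\qquad \log(s_{j\pm1}/s_j)=\pm\delta_j\cot\theta_j+O(\eps_j^2).
\]
Therefore
\begin{equation}\label{eq:fratio}
	\ff_{j\pm1}=\ff_je^{\pm i\theta_j}\Big(1+\tfrac i2\delta_j\mp\tfrac12\delta_j\cot\theta_j+O(\eps_j^2)\Big).
\end{equation}
When the two formulas are added, the terms with $\delta_j$ cancel, and we get $\ff_{j+1}+\ff_{j-1}=2q_j\ff_j+O(\eps_j^2|\ff_j|)$.

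The two identities in the lemma follow from the definition of $W_j$, with
\[
	\kappa_j=\Im(\ff_{j+1}\overline{\ff_j})=\frac{\sin\frac12(\theta_j+\theta_{j+1})}{\sqrt{s_js_{j+1}}}=1+O(\eps_j).
\]
In the same way $\kappa_{j-1}\asymp1$, so $|z_{j-1}|+|z_j|\lesssim s_j^{-1/2}|W_{j-1}|$. Now \eqref{eq:z} gives
\[
	W_j-W_{j-1}=(z_{j+1}+z_{j-1})\overline{\ff_j}-z_j\big(\overline{\ff_{j+1}}+\overline{\ff_{j-1}}\big)=O\big(\eps_j^2s_j^{-1}|W_{j-1}|\big).\qedhere
\]
\end{proof}

To remove oscillating terms we sum by parts. If $\tilde c_j=c_j/(1-e^{-i\eta_j})$ with $\eta_j$ real, then over any interval of indices
\begin{equation}\label{eq:abel}
	\Big|\sum_jc_j\exp\Big(i\sum_{l\le j}\eta_l\Big)\Big|\le2\max_j|\tilde c_j|+\sum_j|\tilde c_{j+1}-\tilde c_j|.
\end{equation}

\subsection{No turning points}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
All estimates below are uniform for $x$ in a compact subset of $\Lext$ and for bounded $u,v$. Take $u_j=p_j(x)$. For large $j$ we have $s_j\gtrsim1$, and by \eqref{eq:slow} the condition \eqref{eq:wkbhyp} holds with $\eps_j=C\phi'(j)=j^{-1+o(1)}$. Since $\sum\eps_j^2<\infty$, Lemma~\ref{lem:wkb} shows that $W_j(x)$ converges to a continuous function $W(x)\ne0$, and
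\begin{equation}\label{eq:pj}
	\sqrt{a_j}\,p_j(x)=\Im\big(W(x)\ff_j(x)\big)+o(1).
\end{equation}
Put $m_j=(2a_js_j(x))^{-1}$ and $S_j=\sum_{l\le j}m_l$. Then $m_j\sim j^{-\gamma}D_x(\phi(j))^{-1/2}$. Comparing the sum with an integral, substituting $j=\psi(t)$ and using \eqref{eq:chi}, we get $S_n\sim\pi\upsilon(x)\rho_n$. Since $\partial_x\theta_j\sim-m_j$, uniformly in $j\le n+1$ we have
\begin{equation}\label{eq:shift}
	\ff_j(x^{(u)})=\ff_j(x)\,e^{-i\pi uS_j/S_n}+o(1).
\end{equation}
Insert \eqref{eq:pj} into the definition of $K_n$. By \eqref{eq:abel} with $\eta_j=\theta_j(x^{(u)})+\theta_j(x^{(v)})$, the terms containing $\ff_j(x^{(u)})\ff_j(x^{(v)})$ contribute $O(1+\sum_{j\le n}j^{-\gamma}\eps_j)=o(\rho_n)$. The other terms form a Riemann sum, and so
\begin{align*}
	K_n(x^{(u)},x^{(v)})&=|W(x)|^2\sum_{j\le n}m_j\cos\big(\pi(u-v)S_j/S_n\big)+o(\rho_n)\\
	&=\pi|W(x)|^2\upsilon(x)\rho_n\sinc\big(\pi(u-v)\big)+o(\rho_n).
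\end{align*}
By \eqref{eq:pj} and \eqref{eq:shift}, there is a point of $\calZ_n$ within $O(1/\rho_n)$ of $x$. If $y\in\calZ_n$, the other points of $\calZ_n$ are exactly the zeros of $K_n(y,\cdot)$. The function $\sinc(\pi u)$ is positive on $[0,1)$ and changes sign at $1$, so $\upsilon(y)\rho_n(y^+-y)\to1$. Thus on $\Lext$ the quadratures in (Z3) are Riemann sums, and ${\rm d}\mu=(\pi|W|^2)^{-1}{\rm d}x$ there.
\end{proof}

\subsection{Two turning points}
The next result describes a single well. It does not use the special form of the parameters.

\begin{proposition}\label{prop:well}
Let $L$ be large and let $m<j_*<m'$ be integers. Suppose that $a_j=a(j)$ and $b_j=b(j)$, where $a,b\in C^2[m-1,m'+1]$ satisfy
\[
	a\asymp1,\qquad |a^{(i)}|+|b^{(i)}|\lesssim L^{-i}\quad(i=1,2).
\]
Let $\calE$ be an interval, and assume that for each $x\in\calE$ there are $y_-,y_+$ such that $y_--m$, $j_*-y_-$, $y_+-j_*$ and $m'-y_+$ are positive and comparable to $L$, and
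\[
	Q(y):=4a(y)^2-(x-b(y))^2=k(y)\frac{(y-y_-)(y_+-y)}{L^2}\quad\text{with}\quad k(y)\asymp1.
\]
Then there is $\Theta\in C^1(\calE)$ such that $x\in\calE$ is an eigenvalue of $J_{[m,m']}$ if and only if $\Theta(x)\in\ZZ$, and
\[
	\Theta'(x)=\big(1+O(L^{-1/3})\big)\frac1\pi\int_{y_-}^{y_+}\frac{{\rm d}y}{\sqrt{Q(y)}}.
\]
\end{proposition}
\begin{proof}
Let $(u_j)$ be the solution with $u_{m-1}=0$ and $u_m=1$. Put
\[
	j_1=\lfloor y_--L^{1/3}\rfloor,\qquad j_2=\lceil y_-+L^{1/3}\rceil,\qquad d_j=j-y_-.
\]
We have $1-q_j^2=Q(j)/(4a_j^2)+O(1/L)$. Hence for $j_2\le j\le j_*$,
\[
	s_j^2\asymp d_j/L,\qquad 2a_js_j=\sqrt{Q(j)}\,\big(1+O(1/d_j)\big).
\]
The first differences of $q_j$ are $O(L^{-1})$, while its second differences and $r_j-1$ are $O(L^{-2})$. So \eqref{eq:wkbhyp} holds in this range with $\eps_j=C/d_j$. Write $W=W_{j_*}$.

\begin{claim}\label{clm:sum}
We have $\displaystyle\sum_{j=m}^{j_*}u_j^2=|W|^2\Big(\int_{y_-}^{j_*}\frac{{\rm d}y}{\sqrt{Q(y)}}+O(L^{2/3})\Big)$.
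\end{claim}

First let $j_2\le j\le j_*$. Since $\eps_j^2/s_j\lesssim L^{1/2}d_j^{-5/2}$, Lemma~\ref{lem:wkb} gives $W_j=W(1+O(L^{1/2}d_j^{-3/2}))$. Therefore
\[
	u_j^2=\frac{|W|^2}{2a_js_j}-\Re\frac{W^2\ff_j^2}{2a_j}+O\big(|W|^2Ld_j^{-2}\big).
\]
The error terms add up to $O(|W|^2L^{2/3})$. So do the middle terms, by \eqref{eq:abel} with $\eta_j=2\theta_j$ and $\tilde c_j=(2ia_js_j^2)^{-1}$. Moreover, $\sum(2a_js_j)^{-1}$ differs from the integral in the claim by $O(L^{2/3})$.

It remains to show that $\sum_{j<j_2}u_j^2\lesssim|W|^2L^{2/3}$. The function $x-b$ does not vanish on $[m-1,y_-]$. We may assume that it is positive there, because replacing $(x,b,u_j)$ by $(-x,-b,(-1)^ju_j)$ preserves $|W|$. Then $q_j=1+O(L^{-2/3})$ for $j_1\le j\le j_2$. By \eqref{eq:z}, in this range the quantity
\[
	M_j=|z_j|+L^{1/3}|z_{j+1}-z_j|
\]
satisfies $M_j=M_{j-1}(1+O(L^{-1/3}))$. By Lemma~\ref{lem:wkb} and \eqref{eq:fratio}, $M_{j_2}\lesssim|W|L^{1/6}$. The same bound therefore holds for all $j_1\le j\le j_2$, and we get
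\[
	\sum_{j=j_1}^{j_2}u_j^2\lesssim|W|^2L^{2/3},\qquad |u_{j_1}(u_{j_1+1}-u_{j_1})|\lesssim|W|^2.
\]
Finally, multiplying the recurrence by $u_j$ and summing, we obtain
\[
	\sum_{j=m}^{j_1}(x-b_j-a_j-a_{j-1})u_j^2+\sum_{j=m}^{j_1}a_{j-1}(u_j-u_{j-1})^2=a_{j_1}u_{j_1}(u_{j_1+1}-u_{j_1}).
\]
Since $x-b_j-a_j-a_{j-1}\gtrsim L^{-2/3}$ for $j\le j_1$, the claim follows.

We mark values at $j_*$ by an asterisk and put $V=u_{j_*+1}-e^{-i\theta_*}u_{j_*}$. Then $|W|^2=a_*s_*^{-1}|V|^2(1+O(1/L))$. The Christoffel--Darboux formula reads
\[
	a_*\big(u_{j_*}\partial_xu_{j_*+1}-u_{j_*+1}\partial_xu_{j_*}\big)=\sum_{j=m}^{j_*}u_j^2.
\]
Together with $\partial_x\theta_*=O(1)$ and Claim~\ref{clm:sum}, it gives
\[
	\partial_x\arg V=-\frac{s_*}{a_*|V|^2}\sum_{j=m}^{j_*}u_j^2+O(1)=-\int_{y_-}^{j_*}\frac{{\rm d}y}{\sqrt{Q(y)}}+O(L^{2/3}).
\]
Define $\tilde V$ in the same way from the solution with $\tilde u_{m'+1}=0$ and $\tilde u_{m'}=1$. We repeat the argument with the order of indices reversed. This shifts $a$ against $b$ by one step, which only adds to the error $O(1/L)$ in $1-q_j^2$. The result is
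\[
	\partial_x\arg\tilde V=\int_{j_*}^{y_+}\frac{{\rm d}y}{\sqrt{Q(y)}}+O(L^{2/3}).
\]
The two solutions are proportional exactly when $\tilde V/V$ is real. Since $\int_{y_-}^{y_+}Q^{-1/2}\asymp L$, the function $\Theta=\pi^{-1}(\arg\tilde V-\arg V)$, with continuous branches of the argument, has the required properties.
\end{proof}

\section{Auxiliary results}\label{sec:aux}
\subsection{Linear relations}
The following lemma is an approximate counting theorem of the kind proved by Habegger \cite{Habegger}, building on Pila and Wilkie \cite{PW}. Our functions need not form a definable family, so we give a direct proof with the determinant of \cite{BP}.

\begin{lemma}\label{lem:det}
Fix $C\ge1$ and an integer $r\ge1$. Let $N=N_n\to\infty$ be integers, let $\xi_n\in[-C,C]^r$, and let $\epsilon_n=O(N^{-A})$ for every $A$. Suppose that $F_n\to\exp$ in $C^j[-C,C]$ for every $j$. Let $S_n$ be the set of $s\in N^{-1}\ZZ\cap[-C,C]$ such that
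\[
	|F_n(s)-c\cdot\xi_n|\le\epsilon_n
\]
for some $c\in\QQ^r$ with all numerators and denominators at most $N^C$ in absolute value. Then $\#S_n\le N^{o(1)}$.
\end{lemma}
\begin{proof}
Call a real polynomial \emph{normalized} if the largest absolute value of its coefficients is $1$.

\begin{claim}\label{clm:sublevel}
Let $G_n(s,y)$ be normalized and of degree at most $d$ in each variable. Then $|G_n(s,F_n(s))|\ge N^{-(d+1)^2}$ for all but $O(1)$ points $s\in N^{-1}\ZZ\cap[-C,C]$.
\end{claim}

The functions $s^ae^{bs}$, $0\le a,b\le d$, form a fundamental system of a linear differential equation with constant coefficients, so their Wronskian does not vanish. Hence, for large $n$, at each point some derivative of $G_n(s,F_n(s))$ of order less than $(d+1)^2$ is $\gtrsim1$ in absolute value. The derivatives up to order $(d+1)^2$ are bounded. So $[-C,C]$ splits into $O(1)$ intervals, on each of which one fixed derivative, of order $i<(d+1)^2$, is $\gtrsim1$ in absolute value. The divided difference at any $i+1$ grid points of such an interval shows that $|G_n(s,F_n(s))|\gtrsim N^{-i}$ at one of them. This proves the claim.

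Suppose that the lemma fails. Passing to a subsequence, we may assume that $\#S_n$ exceeds a fixed positive power of $N$. For each $s\in S_n$ choose a vector $c(s)$ as in the statement.

\emph{Step 1: a prime ideal.} Fix a free ultrafilter, and say \emph{for most $n$} if the set of such $n$ belongs to it. A real sequence is \emph{moderate} if, for some $A$, it is bounded by $N^A$ for most $n$. It is \emph{null} if, for every $A$, it is bounded by $N^{-A}$ for most $n$. Moderate sequences modulo null ones form a field $\Bbbk$ (this is Robinson's construction of asymptotic numbers).

Call a sequence $Y=(Y_n)$ of sets $Y_n\subset S_n$ \emph{large} if there is $\eta>0$ with $\#Y_n\ge N^\eta$ for most $n$. Let $\mathfrak I(Y)$ be the ideal of all $P\in\Bbbk[s,c_1,\ldots,c_r]$ such that $\max_{s\in Y_n}|P_n(s,c(s))|$ is null. This does not depend on the representatives $P_n$ of $P$. The ring is Noetherian, so we can choose a large $Y$ for which $\mathfrak I=\mathfrak I(Y)$ is maximal among these ideals. Every large $Y'\subset Y$ then has the same ideal.

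The ideal $\mathfrak I$ is proper, and it is prime. Indeed, if $PP'\in\mathfrak I$, split $Y_n$ according to which of $|P_n|$ and $|P'_n|$ is smaller. One of the two parts is large, and on it the smaller polynomial is null.

\emph{Step 2: an algebraic relation.} We work in the fraction field of $\Bbbk[s,c]/\mathfrak I$. By Claim~\ref{clm:sublevel}, $s$ is transcendental over $\Bbbk$. After renumbering, $s,c_1,\ldots,c_e$ is a transcendence basis. The element $y=c\cdot\xi$ is algebraic over it, so $G(s,y,c_1,\ldots,c_e)=0$ for a non-zero polynomial $G$ over $\Bbbk$. We may assume that its representatives $G_n$ are normalized. From now on $c$ stands for $(c_1,\ldots,c_e)$. Then
\begin{equation}\label{eq:null}
	\max_{s\in Y_n}\big|G_n\big(s,F_n(s),c(s)\big)\big|\quad\text{is null.}
\end{equation}
Let $\ell$ be the total degree of $G$ in $c$. By Claim~\ref{clm:sublevel} we have $\ell\ge1$, and so $e\ge1$.

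After a substitution $c_i\mapsto c_i+k_ic_e$, $i<e$, with fixed integers $k_i$, the coefficient $G^0(s,y)$ of $c_e^\ell$ in $G$ is non-zero. The new $s,c_1,\ldots,c_e$ are still algebraically independent. By Claim~\ref{clm:sublevel} we can remove $O(1)$ points from $Y_n$ and find $A,\eta>0$ such that for most $n$ the following holds. We have $\#Y_n\ge N^\eta$, and at each $s\in Y_n$ the numbers $|c_i(s)|$, their common denominator and $|G^0_n(s,F_n(s))|^{-1}$ are at most $N^A$. Put $\varrho=N^{-\eta/2}$. By the pigeonhole principle there is a large $Y'\subset Y$ such that $Y_n'$ lies in an interval of length $\varrho$.

\emph{Step 3: the determinant.} Let $d$ be a large integer. Consider the monomials $s^ac^{\mathbf m}$ with $a\le d$ and $|\mathbf m|\le d$. Their number is $T\ge d^{e+1}/e!$. Division by $G_n$ in the variable $c_e$ takes at most $d$ steps and does not increase the total degree in $c$. It gives
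\[
	(G_n^0)^d\,s^ac^{\mathbf m}=\sum_{\mathbf b}P_{a,\mathbf m,\mathbf b}(s,y)\,c^{\mathbf b}+G_n\,P_{a,\mathbf m}(s,y,c),
\]
where all degrees and coefficients are $O_d(1)$. Here $\mathbf b$ runs over the multi-indices with $|\mathbf b|\le d$ and $\mathbf b_e<\ell$, whose number is $E\le\ell(d+1)^{e-1}$. Put $M=\lfloor T/(2E)\rfloor$. Then $M\gtrsim d^2$ with a constant independent of $d$.

Substitute $y=F_n(s)$ and evaluate at any $T$ points of $Y'_n$. Use \eqref{eq:null}, and replace each function $P_{a,\mathbf m,\mathbf b}(s,F_n(s))$ by its Taylor polynomial of degree $M-1$. For most $n$, this writes the $T\times T$ matrix $[(G_n^0)^ds^ac^{\mathbf m}]$ as a sum of two matrices. The first has rank at most $EM\le T/2$ and entries $O_d(N^{Ad})$. The second has entries $O_d(N^{Ad}\varrho^M)$. Consequently,
\[
	\det[s^ac^{\mathbf m}]=O_d\big(N^{2AdT}\varrho^{MT/2}\big).
\]
This determinant is a rational number with denominator at most $N^{(A+1)dT}$. Choose $d$ so large that $\eta M/4>(3A+1)d$. Then, for most $n$, the determinant vanishes for every choice of $T$ points. Hence some normalized linear combination of our monomials vanishes on all of $Y'_n$. It defines a non-zero element of $\mathfrak I(Y')=\mathfrak I$ in the variables $s,c_1,\ldots,c_e$, which contradicts their algebraic independence.
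\end{proof}

\subsection{Superpositions of progressions}
In this subsection all objects depend on $n$, except for an integer $\sigma_0\ge1$ and a constant $C$. We assume the following.
\begin{enumerate}
\item[(H1)] The integers $t_n$ tend to infinity, $N=\lceil\calN(t_n)\rceil$, and $\log R/\log t_n\to\infty$.
\item[(H2)] The positive measures $\nu_1,\ldots,\nu_{\sigma_0}$ on $[0,2]$ have masses $\asymp1$. The convex hulls of the sets $k+\supp\nu_\sigma$, where $k\in\ZZ$ and $1\le\sigma\le\sigma_0$, are at mutual distances $\gtrsim1$.
\item[(H3)] For some $\lambda>0$ with $\lambda\chi(t_n)\asymp1/N$ we have $\tau_\sigma(k)=\lambda\int\chi(k+t)\ud\nu_\sigma(t)$.
\end{enumerate}
Let $\calW$ be any set of pairs $w=(k,\sigma)$ with $k\in\ZZ$ and $|k-t_n|\le CN$, and write $\tau_w=\tau_\sigma(k)$. For each $w$, let $P_w\subset\RR$ be an \emph{arbitrary} translate of $\tau_w^{-1}\ZZ$. Let $\zeta$ be uniformly distributed on $[0,R]$, and put
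\[
	X_w(f)=\sum_{y\in P_w}f(y-\zeta).
\]

\begin{theorem}\label{thm:super}
For $m\ge1$ and $f_1,\ldots,f_m\in C_c(\RR)$,
\[
	\EE\sum_{\substack{w_1,\ldots,w_m\in\calW\\ \text{distinct}}}\ \prod_{i=1}^mX_{w_i}(f_i)=\Big(\sum_{w\in\calW}\tau_w\Big)^m\prod_{i=1}^m\int_\RR f_i+o(1).
\]
\end{theorem}
\begin{proof}
By approximation we may assume that the $f_i$ are smooth. Let $[-A_0,A_0]$ contain their supports. We call $w$ \emph{active} if $P_w$ meets $[\zeta-A_0,\zeta+A_0]$, and we call a set active if all its elements are. A quantity is \emph{negligible} if it is $O(t_n^{-A})$ for every $A$. Since $N=o(t_n)$, each product $N^AR^{-1/2}$ is negligible. By Lemma~\ref{lem:phase}(a),
\begin{equation}\label{eq:exp}
	\frac{\tau_\sigma(t_n+Ns)}{\tau_\sigma(t_n)}\longrightarrow e^s\quad\text{locally uniformly, with all derivatives.}
\end{equation}
In particular, $\tau_\sigma\asymp N^{-1}$ and $\tau_\sigma''\asymp N^{-3}$ at distance $O(N)$ from $t_n$.

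For $1\le l\le2m$ put $H_l=N^{3^{2m+1-l}}$, so that $H_l\ge N^3$ and $H_{l-1}=H_l^3$. A \emph{relation} on an $l$-element set $S\subset\calW$ is a non-zero $j\in\ZZ^S$ such that
\[
	\|j\|_\infty\le H_l,\qquad \Big|\sum_{w\in S}j_w\tau_w\Big|\le H_lR^{-1/2}.
\]
A \emph{circuit} is a set which has a relation and whose proper subsets have none. A set is \emph{free} if it contains no circuit. A circuit has at least two elements, and all coordinates of its relations are non-zero. Any two relations $j,j'$ on a circuit are proportional, since otherwise $j'_wj-j_wj'$ would be a relation on $S\setminus\{w\}$. The \emph{height} of a circuit is the least value of $\|j\|_\infty$ among its relations.

We repeatedly use the following consequence of the bound $|\EE e^{2\pi i\xi\zeta}|\le(R|\xi|)^{-1}$. Let $\Phi_w$, $w\in S$, be $1$-periodic trigonometric polynomials of degree at most $N^3$ with bounded coefficients. If the product of their spectra contains no relation, then
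\begin{equation}\label{eq:factor}
	\EE\prod_{w\in S}\Phi_w(\tau_w\zeta)-\prod_{w\in S}\int_0^1\Phi_w\quad\text{is negligible.}
\end{equation}

\begin{claim}\label{clm:prob}
A free set of size $l$ is active with probability $O(N^{-l})$. A circuit of size $l$ and height $H$ is active with probability $O\big(N^{1-l}/\min(H,N)\big)$.
\end{claim}

The element $w$ is active when $\tau_w\zeta$ lies in a certain arc of $\RR/\ZZ$ of length $O(1/N)$. For $1\le d\le N$, Fej\'er's kernel provides a majorant of this arc which has degree less than $d$ and coefficients $O(1/d)$. For a free set we take $d=N$ throughout and use \eqref{eq:factor}. For a circuit, proportionality gives an element $w_0$ such that $|j_{w_0}|\ge H$ for all relations $j$. We take $d=\min(H,N)$ at $w_0$ and $d=N$ elsewhere, and use \eqref{eq:factor} again.

\begin{claim}\label{clm:closure}
A set of fewer than $2m$ elements can be completed to a circuit, by adding one element, in at most $N^{o(1)}$ ways.
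\end{claim}

If $\{w_1,\ldots,w_r,w\}$ is a circuit with relation $j$, and $w=(k,\sigma)$, then up to a negligible error
\[
	\frac{\tau_\sigma(k)}{\tau_\sigma(t_n)}=-\sum_{i=1}^r\frac{j_{w_i}}{j_w}\cdot\frac{\tau_{w_i}}{\tau_\sigma(t_n)}.
\]
By \eqref{eq:exp}, Lemma~\ref{lem:det} applies with $s=(k-t_n)/N$. The bound is uniform, because for each $n$ we may choose the worst $w_1,\ldots,w_r$.

\begin{claim}\label{clm:fixed}
Let $2\le l\le m$, and let $j\in\ZZ^l$ have non-zero coordinates and $\|j\|_\infty\le N$. Then $j$ is a relation on $O(N^{l-10/9})$ tuples of distinct elements of $\calW$, uniformly in $j$.
\end{claim}

We use Jarn\'ik's theorem \cite{Jarnik}: a convex lattice polygon of diameter $O(N)$ has $O(N^{2/3})$ vertices.

Let first $l\ge3$. Two coordinates of $j$ have the same sign, say $j_1,j_2>0$. Fix $w_3,\ldots,w_l$ and $\sigma_1,\sigma_2$. On the solutions $\mathbf k=(k_1,k_2)$, the function $\Psi(\mathbf k)=j_1\tau_{\sigma_1}(k_1)+j_2\tau_{\sigma_2}(k_2)$ is constant up to a negligible error. Its Hessian is $\gtrsim N^{-3}$, so by Taylor's formula
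\begin{equation}\label{eq:vertex}
	\nabla\Psi(\mathbf k)\cdot(\mathbf k'-\mathbf k)<0\quad\text{for any two solutions }\mathbf k\ne\mathbf k'.
\end{equation}
Thus every solution is a vertex of the convex hull of all solutions. This gives $O(N^{l-2+2/3})$ tuples.

Now let $l=2$. Fix $\sigma,\sigma'$ and put $G_\sigma=\log\tau_\sigma$. If there is any solution $(k,\sigma),(k',\sigma')$, then $j_1j_2<0$ and $|j_1/j_2|\asymp1$. By \eqref{eq:exp}, the equation
\[
	G_{\sigma'}(h(k))=G_\sigma(k)+\log|j_1/j_2|
\]
then defines $h(k)=t_n+O(N)$ for real $k$ with $|k-t_n|\le CN$. For each solution, $k'-h(k)$ is negligible.

The derivative $G'_\sigma(k)$ is an average of $g'$ over $k+\supp\nu_\sigma$. By Lemma~\ref{lem:phase}(b) and (H2), for every integer $d=O(N)$ with $(d,\sigma')\ne(0,\sigma)$ and all real $k$ in our range,
\[
	|G'_{\sigma'}(k+d)-G'_\sigma(k)|\gtrsim t_n^{-2}.
\]
Hence \emph{each value of $k'-k$ occurs for at most one solution}. Moreover, $h'(k)=G_\sigma'(k)/G_{\sigma'}'(h(k))$, so by Lemma~\ref{lem:phase}(a),
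\begin{equation}\label{eq:hprime}
	|h'(k)-1|\lesssim\frac{|h(k)-k|+1}{t_n}.
\end{equation}
Therefore $k'-k$ takes $O(1+N^2/t_n)$ values. In the first case of Lemma~\ref{lem:phase}(c) this is $O(N^{8/9})$, as required.

In the second case $t_n\le N^{10/9}$. We are done unless some solution has $|k'-k|>N^{1/2}$. If one does, then \eqref{eq:hprime} and Gr\"onwall's inequality give $|h(k)-k|\gtrsim N^{1/2}$ throughout the range. By Lemma~\ref{lem:phase}(a), $G_\sigma'=g'+O(N^{-2})$ and $G_\sigma''=g''+O(N^{-3})$, so that $G_\sigma''/(G_\sigma')^2=-\calN'+O(1/N)$. Consequently,
\begin{align*}
	h''(k)&=h'(k)G_\sigma'(k)\Big(\frac{G_\sigma''}{(G_\sigma')^2}(k)-\frac{G_{\sigma'}''}{(G_{\sigma'}')^2}(h(k))\Big)\\
	&=h'(k)G_\sigma'(k)\Big(\calN'(h(k))-\calN'(k)+O(1/N)\Big).
\end{align*}
Here $|\calN'(h(k))-\calN'(k)|\gtrsim N^{1/2}t_n^{-11/10}\ge N^{-13/18}$, and so $|h''|\ge N^{-2}$. Thus \eqref{eq:vertex} holds for $\Psi(k,k')=\pm(h(k)-k')$ with a suitable sign, and there are $O(N^{2/3})$ solutions. The claim is proved.

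We can now finish the proof. Let $\mathcal B$ be the event that some circuit of size at most $m$ is active, and let $\eta=1/(18m)$. By Claims~\ref{clm:prob} and~\ref{clm:closure}, the circuits of size $l$ and height above $N^\eta$ contribute at most $N^{l-1+o(1)}N^{1-l-\eta}$ to $\PP(\mathcal B)$. By Claims~\ref{clm:prob} and~\ref{clm:fixed}, the others contribute $O(N^{\eta l}N^{l-10/9}N^{1-l})=O(N^{-1/18})$. Hence
\[
	\PP(\mathcal B)\le N^{-\eta+o(1)}.
\]
Let $X$ be the number of active elements. By Claim~\ref{clm:closure}, a given free set is a maximal free subset of at most $N^{o(1)}$ sets of size at most $2m$. So Claim~\ref{clm:prob} gives $\EE X^{2m}\le N^{o(1)}$. By the Cauchy--Schwarz inequality, the tuples which are not free contribute $O(\EE X^m1_{\mathcal B})=o(1)$ to the sum in the theorem.

Finally, $X_w(f)$ is a $1$-periodic function of $\tau_w\zeta$ with mean $\tau_w\int f$. Its $j$th Fourier coefficient is $O\big(N^{-1}(1+|j|/N)^{-A}\big)$ for every $A$. Truncating at $|j|=N^3$ and using \eqref{eq:factor}, for each free tuple we get
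\[
	\EE\prod_{i=1}^mX_{w_i}(f_i)=\prod_{i=1}^m\tau_{w_i}\int_\RR f_i+O(N^{-m-1}).
\]
By Claim~\ref{clm:closure}, all but $N^{m-1+o(1)}$ tuples are free, and the theorem follows.
\end{proof}

For large $n$, each $P_w$ has at most one point in $[\zeta-A_0,\zeta+A_0]$. So Theorem~\ref{thm:super} computes all correlations of the superposition of the sets $P_w-\zeta$.

\section{Zeros and Christoffel--Darboux kernel}\label{sec:CD}
\subsection{Decomposition into wells}
We first reduce Theorems~\ref{thm:A} and~\ref{thm:B} to short windows. We may decrease $\delta$, and we may divide $I_n$ into intervals of length comparable to $n^\delta/\rho_n$. It is enough to prove both theorems for every sequence of such intervals. Passing to subsequences, we may assume that their left endpoints $x_n$ converge to some $x_*\in\Lloc$. In the coordinate
\[
	\zeta(y)=\upsilon(x_n)\rho_n(y-x_n)
\]
the window is $[0,R]$ with $R\asymp n^\delta$. Throughout this section $N=\lceil\calN(\lfloor\phi(n)\rfloor)\rceil$.

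Choose points $0\le c_1<\cdots<c_{\sigma_0}<1$, one in each component of $\{D_{x_*}<0\}\subset\RR/\ZZ$, and put $c_{\sigma_0+1}=c_1+1$. Every function which is $C^1$-close to $D_{x_*}$ has exactly two zeros in $[c_\sigma,c_{\sigma+1}]$, both simple. Let $\nu_\sigma$ be the measure with density $\pi^{-1}D_{x_n}^{-1/2}$ between the two zeros of $D_{x_n}$ in this interval. These measures satisfy (H2), and their masses add up to $\upsilon(x_n)$.

A \emph{well} is a pair $w=(k,\sigma)$, where $k$ is an integer larger than a suitable constant. We attach to it
\[
	B_w=\{j:k+c_\sigma\le\phi(j)<k+c_{\sigma+1}\},\qquad \tau_w=\frac1{\upsilon(x_n)\rho_n}\int\chi(k+t)\ud\nu_\sigma(t).
\]
Let $\calW_n$ be the set of wells with $\psi(k)\ge n^{1/2}$ and $\psi(k+3)\le n$. Then $[0,n]$ is the union of an initial block $B_0$, the blocks $B_w$ with $w\in\calW_n$, and a final block $B_\infty$. We have $\#\calW_n=O(\phi(n))=n^{o(1)}$. By \eqref{eq:chi}, for $M\le n$ and for fixed $0<\lambda\le1$,
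\begin{equation}\label{eq:mass}
	\sum_{w\in\calW_n,\ \psi(k)\le M}\tau_w\lesssim(M/n)^{1-\gamma},\qquad
	\sum_{w\in\calW_n,\ \psi(k)\le\lambda n}\tau_w\longrightarrow\lambda^{1-\gamma}.
\end{equation}
Let $E_0$ and $E_\infty$ be the spectra of $J_{B_0}$ and $J_{B_\infty}$ in the coordinate $\zeta$.

\begin{proposition}\label{prop:structure}
If $\delta$ is small enough, there are translates $P_w$ of $\tau_w^{-1}\ZZ$, $w\in\calW_n$, such that the following holds.
\begin{enumerate}[(a)]
\item Count the union of $E_0$, $E_\infty$ and all $P_w$ with multiplicities. There is a one-to-one matching between a part of this union and a part of $\zeta(\calZ_n)$, which covers all points of both sets in $[-2R,2R]$ and moves them by $o(1)$, uniformly.
\item The set $E_0$ has $n^{o(1)}$ points in $[-3R,3R]$. The set $E_\infty$ has $O(1+\ell/N)$ points in each subinterval of $[-3R,3R]$ of length $\ell$.
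\item If $y\in\calZ_n$, $|\zeta(y)|\le2R$ and $\operatorname{dist}(\zeta(y),E_\infty)\ge1$, then $\omega_y\le\exp(-n^{1/4})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\calE_n=\{x:|\zeta(x)|\le4R\}$. For $\delta<1-\gamma$ these intervals shrink to $x_*$. Take a well $w=(k,\sigma)$ and $x\in\calE_n$. At $y=\psi(k+t)$ we have
\[
	4a(y)^2-(x-b(y))^2=y^{2\gamma}\tilde D(t),\qquad \tilde D(t)=4\alpha(t)^2-\big(x\psi(k+t)^{-\gamma}-\beta(t)\big)^2,
\]
and $\tilde D$ is $C^1$-close to $D_{x_*}$. By \eqref{eq:slow}, Proposition~\ref{prop:well} applies to $\psi(k)^{-\gamma}J_{B_w}$ with $L=\psi'(k)=\psi(k)^{1-o(1)}$. So the eigenvalues of $J_{B_w}$ in $\calE_n$ are the solutions of $\Theta_w(x)\in\ZZ$, where
\[
	\Theta_w'(x)=\big(1+O(L^{-1/3})\big)\frac1\pi\int_{[c_\sigma,c_{\sigma+1}]\cap\{\tilde D>0\}}\frac{\chi(k+t)}{\sqrt{\tilde D(t)}}\ud t.
\]
In particular, ${\rm d}\Theta_w/{\rm d}\zeta\asymp\tau_w$ for every well.

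Let $\epsilon$ be the $C^1$-distance between $\tilde D$ and $D_{x_n}$. The functions $\tilde D^{-1/2}$ and $D_{x_n}^{-1/2}$, extended by zero, differ by $O(\epsilon^{1/2})$ in $L^1$. To see this, treat separately the $O(\epsilon)$-neighborhoods of the two zeros. If $w\in\calW_n$, then $\epsilon\lesssim n^{\delta-1}$ for $\gamma=0$, and $\epsilon\lesssim n^{-\gamma/2}$ for $\gamma>0$. Hence there is $\delta_0>0$, depending only on $\gamma$, such that for $\delta<\delta_0$,
\[
	\frac{{\rm d}\Theta_w}{{\rm d}\zeta}=\tau_w\big(1+O(n^{-\delta_0})\big)\quad\text{on }\calE_n,\qquad w\in\calW_n.
\]
Fix $\delta<\min(\delta_0,(1-\gamma)/2)$ and put $P_w=\{\zeta:\Theta_w(x_n)+\tau_w\zeta\in\ZZ\}$. In $[-3R,3R]$, the eigenvalue of $J_{B_w}$ and the point of $P_w$ which belong to the same integer differ by $O(Rn^{-\delta_0})=o(1)$.

Next we remove the couplings between the blocks. For $0\le s\le1$, let $J(s)$ be obtained from $J_{[0,n]}$ by multiplying by $s$ the entries which join two blocks. Since $D_{x_*}(c_\sigma)<0$, there is $c>0$ such that
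\[
	|x-b_j|\ge(1+c)(a_j+a_{j-1})
\]
for $x\in\calE_n$ and all $j$ within distance $2n^{1/3}$ of a cut. Let $(u_j)$ be a unit eigenvector of $J(s)$ with eigenvalue in $\calE_n$. For these $j$ we get $|u_j|\le(1+c)^{-1}\max(|u_{j-1}|,|u_{j+1}|)$. By iteration,
\begin{equation}\label{eq:tunnel}
	|u_j|\le(1+c)^{-n^{1/3}}\quad\text{for $j$ adjacent to a cut.}
\end{equation}
The ordered eigenvalues of $J(s)$ are continuous on $[0,1]$ and simple for $s>0$. The derivative of an eigenvalue is the sum of $2a_ju_ju_{j+1}$ over the cuts. By \eqref{eq:tunnel}, it is $O(\exp(-n^{1/4}))$ as long as the eigenvalue stays in $\calE_n$. This proves (a).

For (b), cut $B_0$ into a bounded piece and $O(\phi(n))$ wells. Each of these wells has $\tau_w\lesssim n^{-(1-\gamma)/2}\lesssim1/R$, and so it has $O(1)$ eigenvalues in $\calE_n$. Now (Z1) gives the bound for $E_0$. The block $B_\infty$ is an initial segment of a union of $O(1)$ wells with $\tau_w\asymp1/N$, so (Z1) and (Z2) give the bound for $E_\infty$.

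For (c), let $u'$ be the restriction to $B_\infty$ of the unit eigenvector which belongs to $y$. By \eqref{eq:tunnel}, $\|(J_{B_\infty}-y)u'\|\lesssim n^\gamma(1+c)^{-n^{1/3}}$. Since $\|(J_{B_\infty}-y)^{-1}\|\lesssim\rho_n$ and $\omega_y\le\|u'\|^2$, the assertion follows.
\end{proof}

\subsection{Zeros}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\zeta=\zeta(x)$, which is uniformly distributed on $[0,R]$, and fix $A_0>0$. For $i\ge0$ put $\lambda_i=2^{-i(1-\gamma)}$. Let $Y_i$ be the number of points in $[\zeta-A_0,\zeta+A_0]$ of the progressions $P_w$ with $2^{-i-1}n<\psi(k)\le2^{-i}n$.

Suppose that $\lambda_i\ge R^{-1/2}$. Then $\EE Y_i\lesssim\lambda_i+n^{o(1)}/R\lesssim\lambda_i$ by \eqref{eq:mass}. Dilate the line by the factor $\lambda_i$. By Lemma~\ref{lem:phase}(d) and \eqref{eq:chi}, the dilated progressions satisfy the hypotheses of Theorem~\ref{thm:super} with $t_n=\lfloor\phi(2^{-i}n)\rfloor=n^{o(1)}$, and with $\lambda_iR\ge R^{1/2}$ in place of $R$. Since $\lambda_i\le1$, each moment of $Y_i$ is bounded. The bound is uniform in $i$, because we may let $i$ depend on $n$. Therefore
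\begin{equation}\label{eq:Yi}
	\EE Y_i^m\le\big(\EE Y_i\cdot\EE Y_i^{2m-1}\big)^{1/2}\lesssim\lambda_i^{1/2}.
\end{equation}

The wells with $\lambda_i<R^{-1/2}$, together with $E_0$, put at most $n^{o(1)}$ points into $[\zeta-A_0,\zeta+A_0]$, and on average $O(R^{-1/2})$ points. By Proposition~\ref{prop:structure}(b), the set $E_\infty$ puts $O(1)$ points there, and on average $o(1)$. So both contributions tend to zero in every $L^m$.

For fixed $i_0$, Theorem~\ref{thm:super} applies to all wells with $\psi(k)>2^{-i_0}n$ at once. By \eqref{eq:mass}, the moments of the superposition of the corresponding sets $P_w-\zeta$ converge to those of the Poisson process of intensity $1-\lambda_{i_0}$. By \eqref{eq:Yi} and Minkowski's inequality, the $L^m$-norm of the number of all other points is $O(\lambda_{i_0}^{1/(2m)})+o(1)$. Letting $i_0\to\infty$, we see that the union in Proposition~\ref{prop:structure}(a), viewed from $\zeta$, has in the limit the moments of $\Pi$.

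Near the origin, $\Xi_n$ is obtained from this union by moving each point by $o(1)$. This follows from Proposition~\ref{prop:structure}(a) and from $\upsilon(x)/\upsilon(x_n)\to1$. The test functions are uniformly continuous and the moments of the counts are bounded. Hence all moments of $\Xi_n$, and thus all its correlations, converge to those of $\Pi$. The Poisson process is determined by its moments, so $\Xi_n\to\Pi$ in distribution.

It remains to prove \eqref{eq:gaps}. Let $d_1,d_2,\ldots$ be the gaps which follow the points of $\zeta(\calZ_n)\cap[0,R]$. By Proposition~\ref{prop:structure} and \eqref{eq:mass}, their number is $(1+o(1))R$, and every gap meeting $[0,R]$ is $O(N)=o(R)$. Hence for $s>0$,
\[
	\frac1R\sum_i\max(d_i-s,0)=\PP\big(\zeta(\calZ_n)\cap[\zeta,\zeta+s]=\emptyset\big)+o(1)\longrightarrow e^{-s}.
\]
The left-hand side is convex in $s$, so its right derivative converges as well. This says that $R^{-1}\#\{i:d_i>s\}\to e^{-s}$, which gives \eqref{eq:gaps}.
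\end{proof}

\begin{remark}\label{rem:log}
For $\phi(y)=c\log y$, Proposition~\ref{prop:well} and the estimate \eqref{eq:tunnel} still apply. Now a well at distance comparable to $n$ from the origin has $\tau_w\asymp1$. So the normalized gaps in compact subsets of $\Lloc$ are bounded, and \eqref{eq:gaps} fails.
\end{remark}

\subsection{Christoffel--Darboux kernel}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $u\le v$. Write $\zeta=\zeta(x)$, $\zeta_1=\zeta(x^{(u)})$ and $\zeta_2=\zeta(x^{(v)})$, so that $\zeta_1,\zeta_2=\zeta+O(1)$. By \eqref{eq:spectral}, if $x^{(u)},x^{(v)}\notin\calZ_n$, then
\[
	\widehat K_n(u,v)=(-1)^{\Xi_n([u,v])}\frac{S_{12}}{\sqrt{S_{11}S_{22}}},\qquad\text{where}\quad
	S_{ij}=\sum_{y\in\calZ_n}\frac{\omega_y}{(\zeta(y)-\zeta_i)(\zeta(y)-\zeta_j)}.
\]
Two events have probability $1-o(1)$. By Proposition~\ref{prop:structure}(b), no point of $E_\infty$ is within $2N^{1/2}$ of $\zeta$. By Theorem~\ref{thm:A}, no point of $\zeta(\calZ_n)$ is within $1/n$ of $\zeta_1$ or $\zeta_2$.

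Assume that both events occur. By Proposition~\ref{prop:structure}(c), the zeros with $|\zeta(y)-\zeta|\le N^{1/2}$ have total weight $o(1)$ and contribute $O(n^3\exp(-n^{1/4}))$ to $S_{ij}$. For all $i,j$, the other zeros contribute $(1+o(1))S$, where
\[
	S=\sum_{|\zeta(y)-\zeta|>N^{1/2}}\frac{\omega_y}{(\zeta(y)-\zeta)^2}.
\]
All zeros satisfy $|\zeta(y)|\lesssim\rho_nn^\gamma\lesssim n$, so $S\gtrsim n^{-2}$. Hence $S_{ij}=(1+o(1))S$, and
\[
	\widehat K_n(u,v)-(-1)^{\Xi_n([u,v])}\longrightarrow0\quad\text{in probability.}
\]
The convergence of finite-dimensional distributions now follows from Theorem~\ref{thm:A}. Since $|\widehat K_n|\le1$ and $\EE(-1)^{\Pi([u,v])}=e^{-2(v-u)}$, the means converge too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS}
A.~Avila, Y.~Last, and B.~Simon, \emph{Bulk universality and clock spacing of zeros for ergodic Jacobi matrices with absolutely continuous spectrum}, Anal. PDE \textbf{3} (2010), 81--108.

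\bibitem{BT}
M.V.~Berry and M.~Tabor, \emph{Level clustering in the regular spectrum}, Proc. Roy. Soc. London Ser. A \textbf{356} (1977), 375--394.

\bibitem{BP}
E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{DHX}
S.~Das Sarma, S.~He, and X.C.~Xie, \emph{Mobility edge in a model one-dimensional potential}, Phys. Rev. Lett. \textbf{61} (1988), 2144--2147.

\bibitem{ELS}
B.~Eichinger, M.~Luki\'c, and B.~Simanek, \emph{An approach to universality using Weyl $m$-functions}, arXiv:2108.01629.

\bibitem{ELW}
B.~Eichinger, M.~Luki\'c, and H.~Woracek, \emph{Necessary and sufficient conditions for universality limits}, arXiv:2409.18045.

\bibitem{EMM}
A.~Eskin, G.~Margulis, and S.~Mozes, \emph{Quadratic forms of signature $(2,2)$ and eigenvalue spacings on flat $2$-tori}, Ann. of Math. \textbf{161} (2005), 679--725.

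\bibitem{GS}
J.S.~Geronimo and D.T.~Smith, \emph{WKB (Liouville--Green) analysis of second order difference equations and applications}, J. Approx. Theory \textbf{69} (1992), 269--301.

\bibitem{Habegger}
P.~Habegger, \emph{Diophantine approximations on definable sets}, Selecta Math. \textbf{24} (2018), 1633--1675.

\bibitem{Han}
Y.~Han, \emph{Poisson statistics for one-dimensional Anderson--Bernoulli Schr\"odinger operators}, arXiv:2610.21268.

\bibitem{HN}
P.D.~Hislop and F.~Nakano, \emph{Eigenvalue statistics for random polymer models: Localization and delocalization}, arXiv:2508.21215.

\bibitem{Jarnik}
V.~Jarn\'ik, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. \textbf{24} (1926), 500--518.

\bibitem{KS}
R.~Killip and M.~Stoiciu, \emph{Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles}, Duke Math. J. \textbf{146} (2009), 361--399.

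\bibitem{KMW}
W.~Kim, J.~Marklof, and M.~Welsh, \emph{Values of ternary quadratic forms at integers and the Berry--Tabor conjecture for $3$-tori}, arXiv:2601.03209.

\bibitem{Lubinsky}
D.S.~Lubinsky, \emph{A new approach to universality limits involving orthogonal polynomials}, Ann. of Math. \textbf{170} (2009), 915--939.

\bibitem{LT}
C.~Lutsko and N.~Technau, \emph{Full Poissonian local statistics of slowly growing sequences}, arXiv:2206.07809.

\bibitem{Major}
P.~Major, \emph{Poisson law for the number of lattice points in a random strip with finite area}, Probab. Theory Related Fields \textbf{92} (1992), 423--464.

\bibitem{Minami}
N.~Minami, \emph{Local fluctuation of the spectrum of a multidimensional Anderson tight binding model}, Comm. Math. Phys. \textbf{177} (1996), 709--725.

\bibitem{Molchanov}
S.A.~Molchanov, \emph{The local structure of the spectrum of the one-dimensional Schr\"odinger operator}, Comm. Math. Phys. \textbf{78} (1981), 429--446.

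\bibitem{PW}
J.~Pila and A.J.~Wilkie, \emph{The rational points of a definable set}, Duke Math. J. \textbf{133} (2006), 591--616.

\bibitem{Rosenlicht}
M.~Rosenlicht, \emph{Hardy fields}, J. Math. Anal. Appl. \textbf{93} (1983), 297--311.

\bibitem{SZ}
B.~Simon and Y.~Zhu, \emph{The Lyapunov exponents for Schr\"odinger operators with slowly oscillating potentials}, J. Funct. Anal. \textbf{140} (1996), 541--556.

\bibitem{Sinai}
Ya.G.~Sinai, \emph{Poisson distribution in a geometric problem}, Adv. Soviet Math. \textbf{3} (1991), 199--214.

\bibitem{Stolz}
G.~Stolz, \emph{Spectral theory for slowly oscillating potentials I. Jacobi matrices}, Manuscripta Math. \textbf{84} (1994), 245--260.

\bibitem{ST}
G.~\'Swiderski and B.~Trojan, \emph{Asymptotic behaviour of Christoffel--Darboux kernel via three-term recurrence relation I}, Constr. Approx. \textbf{54} (2021), 49--116.

\bibitem{Szego}
G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

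\end{thebibliography}
\end{document}
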